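\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\bD}{\mathbf D}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bh}{\mathbf h}
\newcommand{\br}{\hat{\mathbf r}}

\begin{document}
\title{\bf Chameleon Dark Matter as a Causal Origin of Milgrom's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
It has been proposed that the mass stored in a chameleon sector grows linearly with radius and so flattens galactic rotation curves. We construct a theory in which this happens and in which the baryons also fix the slope. Its action is analytic and has two derivatives, the dark fields obey the dominant energy condition, and their characteristics are the light cones. Baryons couple only to the Einstein metric. The halo is a condensate of a charged scalar whose self-gravity is cancelled by dark forces, and it is supported by a vector field whose mass is set by a chameleon. In the Newtonian limit, we prove that a ground state exists around a galaxy of any shape. For a spherical galaxy, as the microscopic parameters tend to zero, the ground state converges to an explicit halo. Throughout this halo the acceleration is $g_{\rm N}+\sqrt{a_0g_{\rm N}}$ to within $g_{\rm N}/\kappa$, where $g_{\rm N}$ is the baryonic acceleration and $\kappa$ is a coupling constant. Hence the Tully--Fisher relation $v^4=GMa_0$ holds, and the amount of dark matter determines only where the halo ends. A single energy inequality controls finite, non-spherical perturbations of the halo and extends the Tully--Fisher relation to galaxies without symmetry. The light-deflection angle and the radar echo delay are those of a truncated isothermal sphere with the same speed.
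\end{abstract}
\medskip
{\small\noindent PACS numbers: 95.35.+d; 04.40.-b; 04.50.Kd; 98.62.Gq}\newline
{\small Keywords: Chameleon Scalar Field; Dark Matter; Tully--Fisher Relation; Causality; Light-Deflection Angle; Radar Echo Delay}

\section{Introduction}

Cosmological data assign about a quarter of the energy of the universe to dark matter (DM)~\cite{Planck}. In galaxies, it reveals itself through rotation curves that stay flat far beyond the stars~\cite{Rubin}. These curves are closely tied to the baryons. The flat speed and the baryonic mass obey the Tully--Fisher relation $v^4=GMa_0$, with $a_0\approx1.2\times10^{-10}\,{\rm m\,s^{-2}}$~\cite{BTFR}. More generally, the observed acceleration is nearly a function of the baryonic one, $g_{\rm N}$, and approaches $\sqrt{a_0g_{\rm N}}$ when it is small~\cite{RAR}. This is Milgrom's law~\cite{Milgrom}. Weak lensing indicates similar speeds at larger radii~\cite{Mistele}, although their extent is disputed~\cite{Paper}.

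Scalar fields with environment-dependent masses, such as the chameleon~\cite{KW}, are natural candidates for producing these effects. Zaregonbadi, Saba and Farhoudi~\cite{ZSF} argued that a static chameleon carries a mass proportional to the radius, and they computed the resulting light deflection and radar echo delay. They start from an ansatz for the metric, take the speed from observation, and leave the Tully--Fisher relation open. Their halo also has a basic difficulty. It has $-g_{tt}\propto r^\alpha$, $\phi=-M_{\rm Pl}\sqrt\alpha\ln(r/s)$ and $\beta=\sqrt\alpha/2$. The component $e^{2\beta\phi/M_{\rm Pl}}g_{tt}$ felt by baryons is therefore constant, and their circular speed vanishes. There are general obstacles as well. The exact static scalar halo with a flat curve has a negative potential~\cite{Matos}, and static scalar halos without a conserved charge require negative energy~\cite{DG}. A conformal fifth force can fit rotation curves~\cite{BCM}, but it supplies no additional lensing~\cite{BS}.

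Relativistic theories designed to give Milgrom's law meet other difficulties, which are reviewed in Ref.~\cite{BEF}. The original one raises the kinetic term to the power $3/2$ and is superluminal~\cite{BM}. Phase coupling gravity restores luminal propagation with a second scalar, but it needs a negative sextic potential~\cite{PCG}. The theories of Refs.~\cite{TeVeS,SZ,BSk} also give the lensing, through a field that selects a time direction and a free function that amounts to the same fractional power. Superfluid DM~\cite{BK} couples phonons to baryons, and its known Lorentz-invariant completions are acausal~\cite{HLS}. The work closest to ours is dipolar DM~\cite{Blanchet,BH}. There the halo density is the divergence of a vector, whose energy consists of a quadratic term that cancels self-gravity and a postulated non-analytic cubic term.

In this work, we obtain Milgrom's law from the gravitating mass of a scalar halo. To our knowledge, this is the first theory to give the law together with its lensing from an analytic two-derivative action with luminal characteristics and the dominant energy condition. We borrow three ideas. The cancellation of self-gravity comes from dipolar DM, and we realize it by the familiar balance of gravitational, scalar and vector forces~\cite{MP,Scherk}. The sextic potential comes from phase coupling gravity. The conserved charge is the way around the no-go theorem pointed out in Ref.~\cite{DG}. The new element is that the permeability in Milgrom's law is determined by the time component of a massive vector field. Such a component obeys a constraint rather than a wave equation, and this gives the cubic energy the required sign with a positive potential.

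The paper proceeds as follows. Sec.~2 presents the action and its Newtonian energy. Sec.~3 solves the spherical field equations. Sec.~4 proves that the ground state converges to this solution, and treats perturbations and galaxies without symmetry. Secs.~5 and~6 deal with the propagation of light, and Sec.~7 summarizes the results and their limits.

\section{Chameleon Dark Matter in a Weak-Field System}

We use the signature $(-,+,+,+)$ and set $\hbar=c=1$. The dark sector contains a complex scalar $\psi$, a real scalar $\phi$, a chameleon $\sigma$, and two vectors $A_\mu$ and $B_\mu$. The action is
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}+L^{(m)}-|(\partial_\mu-imA_\mu)\psi|^2-m^2e^{2\kappa\phi}|\psi|^2-\frac{L^{(d)}}{4\pi G}\right],
\end{equation}
\begin{equation}\label{Ld}
L^{(d)}=\frac\kappa2(\partial\phi)^2+\frac{F_{\mu\nu}F^{\mu\nu}}{4(1+\kappa)}
+a^2\left[\frac{\ell^2}{4}H_{\mu\nu}H^{\mu\nu}+\frac{\sigma^2+\epsilon}{2}B_\mu B^\mu+\frac{\ell^2}{2}(\partial\sigma)^2+\frac{\sigma^6}{6}\right],
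\end{equation}
where
\begin{equation}
F=dA+d\phi\wedge B,\qquad H=dB,\qquad a=2a_0 .
\end{equation}
The baryonic Lagrangian $L^{(m)}$ contains no dark field. The constants $a_0$, $\kappa$, $m$, $\ell$ and $\epsilon$ are positive and are the same for all galaxies. We call $1/m$, $\ell$ and $\epsilon$ the microscopic parameters, because they will be small and will drop out of the force law. The field $B_\mu$ does not need an expectation value in the vacuum, which is Lorentz invariant.

To display the causal structure, we introduce a St\"uckelberg field by writing $B=B'-d\theta$ and $A=A'-\phi B$. Then $F=dA'-\phi\,dB'$ and $H=dB'$, so the kinetic matrix of the two gauge fields is positive definite. The scalars form a gauged sigma model whose target metric is proportional to
\begin{equation}
\kappa\,d\phi^2+a^2\ell^2d\sigma^2+a^2(\sigma^2+\epsilon)\,d\theta^2+8\pi G\,|d\psi-im\phi\psi\,d\theta|^2 ,
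\end{equation}
which is also positive definite. In harmonic and Lorenz gauges, after inverting these matrices, the equation for the metric and for each dark field has principal part $g^{\mu\nu}\partial_\mu\partial_\nu$. Moreover, the dark energy-momentum tensor is a sum of Maxwell tensors, of tensors $V_\mu V_\nu-\frac12g_{\mu\nu}V^2$, and of non-negative multiples of $-g_{\mu\nu}$. Therefore, \emph{on every background the dark sector is hyperbolic, has the light cones as its characteristics, and obeys the dominant energy condition.}

From now on we work in the standard Newtonian limit. The gravitational potential, $\phi$ and $A_0$ are small, and $\psi$ describes slow particles of mass density $\rho=2m^2|\psi|^2$. The fields $B_0$ and $\sigma$ need not be small, since their energy carries the factor $a^2$. Field energies and stresses are of the order of an acceleration squared divided by $G$, and they gravitate only at post-Newtonian order. Hence
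\begin{equation}\label{metric}
ds^2=-(1+2\Phi)dt^2+(1-2\Phi)d\mathbf x^2,\qquad \Phi=\Phi_b+\Phi_d,
\end{equation}
where $\Phi_b$ and $\Phi_d$ are the Newtonian potentials of the baryonic density $\rho_b$ and of $\rho$. We take $\rho_b\ge0$ to be given and bounded, to vanish for $r>s$, and to have a positive lower bound near the origin. Its total mass is $M$. Since the charge of $\psi$ is conserved, a galaxy has a fixed supply $M_{\rm D}$ of DM. We impose $\int\rho\le M_{\rm D}$, so that part of the supply is allowed to disperse. Integrals written without a measure run over all space.

We define
\begin{equation}
\lambda=-B_0,\qquad D_i=\frac{F_{i0}}{1+\kappa},\qquad C_i=a^2\ell^2H_{i0},\qquad j=a^2(\sigma^2+\epsilon)\lambda .
\end{equation}
Variation with respect to $A_0$ and $B_0$ gives two constraints, which hold at each time:
\begin{equation}\label{gauss}
\nabla\cdot\bD=4\pi G\rho,\qquad j=\bD\cdot\nabla\phi-\nabla\cdot\bC .
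\end{equation}
By the first constraint, $\bT=\bD-\nabla\Phi_d$ is divergence-free, and so it is orthogonal to gradients. The vector, scalar and gravitational self-energies of the DM, multiplied by $4\pi G$, then combine into squares:
\begin{equation}\label{balance}
\int\left[\frac{1+\kappa}{2}|\bD|^2+\frac\kappa2|\nabla\phi|^2+4\pi G\kappa\rho\phi-\frac12|\nabla\Phi_d|^2\right]
=\int\left[\frac\kappa2|\bD-\nabla\phi|^2+\frac12|\bT|^2\right].
\end{equation}
This identity expresses the balance of forces. Adding the remaining terms, and using $4\pi G\int\rho\Phi_b=-\int\bD\cdot\nabla\Phi_b$, we find that the energy $E$ in excess of the rest mass is given by
\begin{align}\label{energy}
4\pi G E=\int\bigg[&\frac\kappa2|\bD-\nabla\phi|^2+\frac12|\bT|^2+\frac{j^2}{2a^2(\sigma^2+\epsilon)}+\frac{a^2\sigma^6}{6}-\bD\cdot\nabla\Phi_b\nonumber\\
&+\frac{|\bC|^2}{2a^2\ell^2}+\frac{a^2\ell^2}{2}|\nabla\sigma|^2+\frac{2\pi G}{m^2}|\nabla\sqrt\rho|^2\bigg].
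\end{align}
For a time-dependent configuration, the conserved energy is $E$ plus non-negative terms, namely the kinetic and magnetic energies and the mass term of $B_i$.

The third and fourth terms in (\ref{energy}) form the effective potential of the chameleon. Its minimum and its mass depend on the ambient charge density $j$. For $\epsilon=0$, the minimum value is $2|j|^{3/2}/(3a)$. The first two terms favor $\bD=\nabla\phi=\nabla\Phi_d$, and the second constraint then gives $j=|\nabla\Phi_d|^2$ when $\bC$ is negligible. Thus the chameleon generates an energy that is cubic in the acceleration. The next two sections make this mechanism precise.

\section{Field Equations and Their Spherical Solution}

In this section we set the microscopic parameters to zero, so that $\bC=0$. Sec.~4 justifies this step. For $\lambda>0$, the static equations for $\sigma$, $B_0$ and $\phi$ become
\begin{equation}\label{static}
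\sigma^2=\lambda,\qquad a^2\lambda^2=\bD\cdot\nabla\phi,\qquad \nabla\cdot\left[\kappa\nabla\phi-(\kappa-\lambda)\bD\right]=0 .
\end{equation}
The equation for $\psi$ makes $\Phi+\kappa\phi-A_0$ constant where $\rho>0$. Since $(1+\kappa)\bD=\nabla A_0-\lambda\nabla\phi$, it reads
\begin{equation}\label{force}
(1+\kappa)\bD-(\kappa-\lambda)\nabla\phi=\nabla\Phi_d+\nabla\Phi_b\qquad(\rho>0).
\end{equation}

Let $M_b(r)$ be the baryonic mass within radius $r$, and let $g_{\rm N}=GM_b(r)/r^2$. For $0\le\lambda<\kappa$, we introduce
\begin{equation}\label{zmu}
z(\lambda)=1-\frac\lambda\kappa,\qquad \mu(\lambda)=\kappa(1-z^2)=\lambda(1+z),\qquad f(\lambda)=\frac{a\lambda}{\sqrt z}.
\end{equation}
In spherical symmetry, $\bD=D\br=\nabla\Phi_d$, so $D$ is the gravitational acceleration produced by the halo. Eqs.~(\ref{static}) and (\ref{force}) reduce to
\begin{equation}\label{sph}
\phi'=zD,\qquad D=f(\lambda),\qquad\text{and}\qquad \mu D=g_{\rm N}\ \text{ where }\rho>0 .
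\end{equation}
Both $\mu$ and $f$ are increasing, and their product maps $[0,\kappa)$ onto $[0,\infty)$. Hence the relations
\begin{equation}\label{law}
g_{\rm N}=\mu(\lambda)f(\lambda),\qquad {\cal G}=f(\lambda)
\end{equation}
define an increasing function ${\cal G}(g_{\rm N})$, and $D={\cal G}(g_{\rm N})$ inside the halo.

We must check that the corresponding density is non-negative. The enclosed dark mass is $r^2{\cal G}/G=M_b/\mu$. The first form shows that it increases with $M_b$ at fixed $r$. The second shows that it increases with $r$ at fixed $M_b$, because $\mu$ then decreases. The enclosed mass therefore increases continuously from zero to infinity, and it equals $M_{\rm D}$ at exactly one radius $r_{\rm D}$. Marking the solution by bars, we obtain
\begin{equation}\label{solution}
\bar D=\begin{cases}{\cal G}(g_{\rm N}),&r\le r_{\rm D},\\ GM_{\rm D}/r^2,&r\ge r_{\rm D},\end{cases}
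\qquad \bar\lambda=f^{-1}(\bar D),\qquad \bar\phi'=\bar z\bar D,\qquad \bar\sigma=\sqrt{\bar\lambda},
\end{equation}
with $\bar\phi(\infty)=0$. Outside the halo we have $\bar D\le{\cal G}(g_{\rm N})$, and hence
\begin{equation}\label{sign}
g_{\rm N}-\bar\mu\bar D=0\quad(r\le r_{\rm D}),\qquad g_{\rm N}-\bar\mu\bar D\ge0\quad(r\ge r_{\rm D}).
\end{equation}

The function ${\cal G}$ has simple bounds. From (\ref{zmu}), (\ref{law}) and $a=2a_0$, the ratio $a_0g_{\rm N}/{\cal G}^2$ equals $(1+z)\sqrt z/2$, which lies between $z^2$ and $1$. Also, $g_{\rm N}/\kappa=(1-z^2){\cal G}\ge(1-z){\cal G}$. Writing ${\cal G}=z{\cal G}+(1-z){\cal G}$, we get
\begin{equation}\label{milgrom}
\sqrt{a_0g_{\rm N}}\le{\cal G}(g_{\rm N})\le\sqrt{a_0g_{\rm N}}+\frac{g_{\rm N}}{\kappa}.
\end{equation}
Therefore, \emph{for any spherical baryonic profile and at every radius $r\le r_{\rm D}$, the total acceleration is the universal function $g_{\rm N}+{\cal G}(g_{\rm N})$, which obeys Milgrom's law.} This includes the region occupied by the baryons.

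For $s\le r\le r_{\rm D}$, the dark mass $M_d(r)$ and the tangential speed satisfy
\begin{equation}\label{flat}
0\le M_d(r)-\frac{v_f^2\,r}{G}\le\frac M\kappa,\qquad
\frac{GM}{r}\le v_{\rm tg}^2-v_f^2\le\Big(1+\frac1\kappa\Big)\frac{GM}{r},\qquad v_f^4\equiv GMa_0 .
\end{equation}
Thus the scalar mass grows linearly with radius, as proposed in Ref.~\cite{ZSF}, and its slope is the Tully--Fisher value. The supply of DM enters only through the halo radius. When $r_{\rm D}\ge s$, this radius lies between $r_h-GM/(\kappa v_f^2)$ and $r_h\equiv GM_{\rm D}/v_f^2$. For example, $M=6\times10^{10}M_\odot$ and $M_{\rm D}=20M$ give $v_f\approx176\ {\rm km/s}$ and $r_h\approx170$ kpc.

At large accelerations, Eq.~(\ref{law}) gives $z\approx(a\kappa^2/g_{\rm N})^2$, and so
\begin{equation}
{\cal G}\approx\frac{g_{\rm N}}{\kappa}\left[1+\Big(\frac{2\kappa^2a_0}{g_{\rm N}}\Big)^4\right]\qquad(g_{\rm N}\gg\kappa^2a_0).
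\end{equation}
In this regime the DM follows the baryons in the ratio $1/\kappa$, and the inverse-square law is rapidly recovered.

\section{Ground State and Geometry of the Galactic Halo}

We now restore the microscopic parameters and drop all symmetry assumptions, both on the dark fields and on $\rho_b$. By a state we mean fields that satisfy $\rho\ge0$, $\int\rho\le M_{\rm D}$ and the constraints (\ref{gauss}) in the sense of distributions, with $\phi,\sigma\in L^6$ and
\[
\bD,\quad\bC,\quad\nabla\phi,\quad\nabla\sigma,\quad\nabla\sqrt\rho,\quad j/\sqrt{\sigma^2+\epsilon}\quad\in L^2 .
\]

Consider a minimizing sequence for $E$. The only term of $E$ that can be negative is $\int\rho\Phi_b\ge-M_{\rm D}\max|\Phi_b|$, so every other term in (\ref{energy}) stays bounded. By the Sobolev inequality, $\rho$ is bounded in $L^1\cap L^3$. This bounds $\nabla\Phi_d$ in $L^2$, and hence also $\bD$ and $\nabla\phi$. Along a subsequence, the six quantities listed above converge weakly in $L^2$. By the Rellich theorem, $\sqrt\rho$, $\phi$ and $\sigma$ converge locally in $L^p$ for $p<6$. Both constraints pass to the limit, the second because $\bD\cdot\nabla\phi=\nabla\cdot(\phi\bD)-4\pi G\rho\phi$. The mass and the non-negative terms are lower semicontinuous, and $\int\rho\Phi_b$ converges because $\Phi_b$ vanishes at infinity. Hence, \emph{a ground state exists for a galaxy of any shape.} We call its energy $E_{\min}$.

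To locate the ground state, we compare it with the spherical fields (\ref{solution}), built from the enclosed mass $M_b(r)$ of the actual galaxy. We put
\begin{equation}
\bu=\nabla\Phi_d-\bar D\br,\qquad \bh=\nabla\Phi_b-g_{\rm N}\br,\qquad \nu=\frac{\bar\mu}{1+\bar\mu},
\end{equation}
\begin{equation}
4\pi G\bar E=\int\left[\frac{\bar\mu}{2}\bar D^2-\frac{a^2\bar\lambda^3}{3}-g_{\rm N}\bar D\right].
\end{equation}
Here $\bu$ is the deviation of the halo acceleration from the spherical solution. The field $\bh$ is the non-spherical part of the baryonic acceleration. It is a bounded gradient, it is $O(r^{-3})$ at infinity, and it has no flux through any sphere centered at the origin.

Near the origin, $g_{\rm N}$ is comparable to $r$ and has a bounded derivative, so $\bar\lambda$ is comparable to $r^{1/2}$ and $\bar\lambda'=O(r^{-1/2})$. At infinity, $\bar\lambda$ is comparable to $r^{-2}$ and $\bar\lambda'=O(r^{-3})$. Consequently $\int|\nabla\bar\sigma|^2$ is finite, and so are
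\begin{equation}
\eta_1=\frac{a^2}{2}\int\left(\ell^2|\nabla\bar\lambda|^2+\epsilon\bar\lambda^2\right),\qquad {\cal S}^2=\int\frac{|\bh|^2}{\nu}.
\end{equation}

We first bound the energy of an arbitrary state from below. Young's inequality gives
\begin{align}
\frac{j^2}{2a^2(\sigma^2+\epsilon)}+\frac{a^2\sigma^6}{6}
&\ge\bar\lambda j-\frac{a^2}{2}(\sigma^2+\epsilon)\bar\lambda^2+\frac{a^2\sigma^6}{6}
\ge\bar\lambda j-\frac{a^2\bar\lambda^3}{3}-\frac{a^2\epsilon\bar\lambda^2}{2},\\
\frac{|\bC|^2}{2a^2\ell^2}&\ge-\bC\cdot\nabla\bar\lambda-\frac{a^2\ell^2}{2}|\nabla\bar\lambda|^2 .
\end{align}
By the second constraint, $\int(\bar\lambda j-\bC\cdot\nabla\bar\lambda)=\int\bar\lambda\,\bD\cdot\nabla\phi$. This term combines with the first term of (\ref{energy}) through
\begin{equation}\label{square}
\frac\kappa2|\bD-\nabla\phi|^2+\bar\lambda\,\bD\cdot\nabla\phi=\frac\kappa2|\nabla\phi-\bar z\bD|^2+\frac{\bar\mu}{2}|\bD|^2 .
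\end{equation}
Discarding non-negative terms and writing $D_r=\bD\cdot\br$, we obtain
\begin{equation}
4\pi GE\ge\int\left[\frac12|\bT|^2+\frac{\bar\mu}{2}|\bD|^2-\frac{a^2\bar\lambda^3}{3}-g_{\rm N}D_r-\bD\cdot\bh\right]-\eta_1 .
\end{equation}
Since $\bD-\bar D\br=\bT+\bu$, this is the same as
\begin{equation}\label{expanded}
4\pi G(E-\bar E)\ge\int\left[\frac12|\bT|^2+\frac{\bar\mu}{2}|\bT+\bu|^2+(g_{\rm N}-\bar\mu\bar D)(\bar D-D_r)-\bD\cdot\bh\right]-\eta_1 .
\end{equation}
The first two terms are at least $\nu|\bu|^2/2$, as one sees by minimizing over $\bT$ at each point. By (\ref{sign}), the third term vanishes inside the halo. Its integral outside is non-negative, because the spherical average of $D_r$ is $GM_d(r)/r^2\le GM_{\rm D}/r^2=\bar D$. In the last term, $\int\bT\cdot\bh=\int\bar D\,\br\cdot\bh=0$. Hence
\begin{equation}\label{lower}
4\pi G(E-\bar E)\ge\int\left[\frac\nu2|\bu|^2-\bu\cdot\bh\right]-\eta_1
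=\frac12\int\nu\Big|\bu-\frac{\bh}{\nu}\Big|^2-\frac{{\cal S}^2}{2}-\eta_1 .
\end{equation}

Next we bound $E_{\min}$ from above. Let $k$ be the square of a smooth radial function of small support, with $\int k=1$. Take
\[
\bD=k*(\bar D\br),\qquad\phi=k*\bar\phi,\qquad\sigma=\bar\sigma,\qquad\bC=0,
\]
and define $\rho$ and $j$ by the constraints. Then $\bT=0$, and $\rho=k*\bar\rho\ge0$ has mass $M_{\rm D}$. The Cauchy--Schwarz inequality gives $\int|\nabla\sqrt\rho|^2\le M_{\rm D}\int|\nabla\sqrt k|^2$. Thus, for fixed $k$, the second line of (\ref{energy}) tends to zero with the microscopic parameters.

The first line of (\ref{energy}) only increases if we put $\epsilon=0$. The fields $\bar D\br$ and $\nabla\bar\phi$ are continuous and bounded by a multiple of $(1+r)^{-2}$, and $(1+r)^{-8}/\bar\lambda$ is integrable. By dominated convergence, as the support of $k$ shrinks, the first line tends to its value on the fields (\ref{solution}). By (\ref{square}) and $\bar D\bar\phi'=a^2\bar\lambda^2$, this value is $4\pi G\bar E$. Hence $4\pi G(E_{\min}-\bar E)\le\eta_2$, where $\eta_2\ge0$ tends to zero with the microscopic parameters.

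We insert this bound into (\ref{lower}), set $\eta=\eta_1+\eta_2$, and apply the triangle inequality. This gives our main result. \emph{For any galaxy as specified in Sec.~2, and any $\kappa>0$ and $M_{\rm D}>0$, every state with energy at most $E_{\min}+\Delta E$ satisfies}
\begin{equation}\label{main}
\left(\int\nu\,\big|\nabla\Phi_d-\bar D\br\big|^2\right)^{1/2}\le2{\cal S}+\sqrt{8\pi G\,\Delta E+2\eta}\,,
\end{equation}
\emph{where $\eta$ does not depend on the state, and $\eta\to0$ as $(1/m,\ell,\epsilon)\to0$.}

For a spherical galaxy, ${\cal S}=0$. Taking $\Delta E=0$, we see that the gravitational field of every ground state converges, in the norm of (\ref{main}), to that of the solution (\ref{solution}). The ground state is here selected among all states, spherical or not.

Inequality (\ref{main}) is also a nonlinear stability estimate. Let a ground state be perturbed in any way that respects the mass bound and adds an energy $\Delta E$, with the baryons held fixed. The conserved energy is never smaller than $E$. Hence (\ref{main}) holds for as long as the weak-field evolution continues.

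For a disk, or any other non-spherical galaxy, ${\cal S}$ is a finite number fixed by the baryons and $M_{\rm D}$. It does not increase with $M_{\rm D}$, because $\bar D$ and $\nu$ do not decrease with $M_{\rm D}$ at any radius. Let $r_1=\max(s,GM/v_f^2)$ and suppose that $r_{\rm D}>r_1$. For $r_1\le r\le r_{\rm D}$, relations (\ref{sign}) and (\ref{flat}) give
\[
\nu=\frac{g_{\rm N}}{g_{\rm N}+\bar D}\ge\frac{GM}{(2+1/\kappa)\,v_f^2\,r}.
\]
Denoting spherical averages by angle brackets, we find that a ground state obeys
\begin{equation}\label{shape}
\int_{r_1}^{r_{\rm D}}\frac{\big\langle|r\nabla\Phi_d-r\bar D\br|^2\big\rangle}{v_f^4}\,\frac{dr}{r}
\le\Big(2+\frac1\kappa\Big)\frac{(2{\cal S}+\sqrt{2\eta})^2}{4\pi GMv_f^2}.
\end{equation}
Now let $M_{\rm D}$ grow, with the microscopic parameters small enough that $\eta$ stays bounded. The right-hand side stays bounded while the range of $\ln r$ grows without limit. The mean-square relative deviation from the spherical law, averaged over directions and over $\ln r$, is therefore $O(1/\ln(r_{\rm D}/r_1))$.

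The same estimate fixes the asymptotic speed. The functions $M_d(r)$ are non-decreasing and, by (\ref{shape}), locally bounded. By Helly's theorem, a subsequence converges pointwise as $M_{\rm D}\to\infty$. For any such limit, Jensen's inequality, Fatou's lemma and (\ref{flat}) give
\begin{equation}
\int_{r_1}^\infty\left(\frac{GM_d(r)}{r\,v_f^2}-1\right)^2\frac{dr}{r}<\infty .
\end{equation}
Suppose that $GM_d/(rv_f^2)$ exceeds $1+2x$ at some radius, with $0<x<1/2$. By monotonicity, it exceeds $1+x$ up to $(1+2x)/(1+x)$ times that radius, which contributes a fixed amount to the integral. A value below $1-2x$ does the same on an interval of smaller radii. Neither can happen at arbitrarily large radii. Therefore, \emph{for a galaxy of any shape with an unlimited supply of DM,}
\begin{equation}
\lim_{r\to\infty}\ r\,\langle\partial_r\Phi\rangle=\sqrt{GMa_0}\,.
\end{equation}

\section{Light-Deflection Angle}

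Photons and baryons move in the same metric (\ref{metric}), so the lensing mass equals the dynamical mass. We take the spherical solution (\ref{solution}) with $r_{\rm D}\ge s$, and a ray whose closest approach satisfies $s\le r_0\le r_h$. By (\ref{milgrom}), for $r\ge s$ we have
\begin{equation}\label{split}
\Phi'(r)=\frac{v_f^2\min(r,r_h)}{r^2}+\frac{GM}{r^2}\Big(1+\frac{\vartheta(r)}{\kappa}\Big),\qquad0\le\vartheta\le1 .
\end{equation}
The weak-field deflection angle is~\cite{Weinberg}
\begin{equation}
\Delta\varphi=4r_0\int_{r_0}^\infty\frac{\Phi'(r)\,dr}{\sqrt{r^2-r_0^2}} .
\end{equation}
We split the integral at $r_h$ and put $y=r_0/r_h$. Since the kernel is positive, we obtain
\begin{equation}\label{angle}
\Delta\varphi=4v_f^2\left[\arccos y+\frac{1-\sqrt{1-y^2}}{y}\right]+\frac{4GM}{r_0}\Big(1+\frac{\vartheta_1}{\kappa}\Big),\qquad0\le\vartheta_1\le1 .
\end{equation}
The first term is the deflection by a truncated isothermal sphere. At $y=1$ it equals the point-mass value $4GM_{\rm D}/r_h$. For $y\ll1$ it tends to $2\pi\sqrt{GMa_0}$. Hence, well inside a large halo, the deflection angle has a plateau that is fixed by the baryonic mass alone.

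\section{Radar Echo Delay}

The one-way gravitational delay of a signal is $\Delta t=-2\int\Phi\,dl$, taken along its path~\cite{Shapiro,Weinberg}, and an echo is delayed by twice this amount. Let the end points lie on opposite sides of the galaxy, at distances $L_1,L_2\gg r_h$. Then $\partial\Delta t/\partial r_0=-\Delta\varphi$.

At $r_0=r_h$, the first term of (\ref{split}) gives the delay of a point mass $M_{\rm D}$. Its delay at smaller $r_0$ follows by integrating the first term of (\ref{angle}). The potential of the second term of (\ref{split}) lies between those of the point masses $M$ and $M(1+1/\kappa)$. To leading order in $r_h/L_1$ and $r_h/L_2$, we get
\begin{align}
\Delta t={}&4GM_{\rm D}\left[2\sqrt{1-y^2}-y\arccos y-\ln\Big(1+\sqrt{1-y^2}\Big)\right]\nonumber\\
&+2GM_{\rm D}\ln\frac{4L_1L_2}{r_h^2}+2GM\Big(1+\frac{\vartheta_2}{\kappa}\Big)\ln\frac{4L_1L_2}{r_0^2},\qquad0\le\vartheta_2\le1 .
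\end{align}
The first line is the excess due to crossing the halo. It decreases with $r_0$ and vanishes at $r_h$. Gravitational waves follow the same light cones and are delayed by the same amount, as the observation of GW170817 requires~\cite{Boran}.

\section{Conclusions}

We have constructed a dark sector whose scalar mass grows linearly with radius in galactic halos, at a rate set by the baryons. Its action has no free function, no fractional power and no parameter that refers to an individual galaxy. It is causal and satisfies the dominant energy condition on every background, and it exerts no fifth force on baryons.

In the Newtonian limit, we have proved that a ground state exists for any shape of galaxy. For spherical galaxies, it converges to an explicit halo that obeys Milgrom's law out to the radius where the DM runs out. Inequality (\ref{main}) controls finite perturbations of this halo without any symmetry assumption. For other shapes, it gives flatness in the mean-square sense and the exact asymptotic Tully--Fisher relation. The same halo produces the corresponding light deflection and time delay. Thus the linear mass profile of Ref.~\cite{ZSF} is obtained without a metric ansatz, together with the relation that was left open there.

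These results have definite limits. The Newtonian reduction is the usual formal one, and the proofs start from the energy (\ref{energy}) with prescribed baryons. We have not shown that a forming galaxy relaxes to its ground state. The balance of forces is a condition on the couplings. Replacing $1+\kappa$ in (\ref{Ld}) by $1+\kappa+\delta$ changes (\ref{sph}) to $(\mu+\delta)D=g_{\rm N}$, so the law holds out to $r_{\rm D}$ only if $|\delta|\ll M/M_{\rm D}$. The halo carries a net dark charge, so a homogeneous cosmology would need a neutralizing component or a finite range for the dark forces. We have not studied cosmology or clusters, and we have made no fit to data.

\begin{thebibliography}{99}
\bibitem{Planck} N. Aghanim \emph{et al.} (Planck Collaboration), Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{Rubin} V.C. Rubin, W.K. Ford and N. Thonnard, Astrophys. J. \textbf{238}, 471 (1980).
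\bibitem{BTFR} S.S. McGaugh, J.M. Schombert, G.D. Bothun and W.J.G. de Blok, Astrophys. J. \textbf{533}, L99 (2000).
\bibitem{RAR} S.S. McGaugh, F. Lelli and J.M. Schombert, Phys. Rev. Lett. \textbf{117}, 201101 (2016).
\bibitem{Milgrom} M. Milgrom, Astrophys. J. \textbf{270}, 365 (1983).
\bibitem{Mistele} T. Mistele \emph{et al.}, ``Indefinitely flat circular velocities and the baryonic Tully-Fisher relation from weak lensing'', arXiv:2406.09685.
\bibitem{Paper} ``It's only a paper MOND: Flat megaparsec-scale rotation curves as an artifact of photometric isolation'', arXiv:2612.18036.
\bibitem{KW} J. Khoury and A. Weltman, Phys. Rev. D \textbf{69}, 044026 (2004).
\bibitem{ZSF} R. Zaregonbadi, N. Saba and M. Farhoudi, ``Chameleon gravity as an alternative to dark matter'', arXiv:2507.13972.
\bibitem{Matos} T. Matos, F.S. Guzm\'an and D. N\'u\~nez, Phys. Rev. D \textbf{62}, 061301 (2000).
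\bibitem{DG} A. Diez-Tejedor and A.X. Gonzalez-Morales, ``No-go theorem for static scalar field dark matter halos with no Noether charges'', arXiv:1306.4400.
\bibitem{BCM} C. Burrage, E.J. Copeland and P. Millington, ``Radial acceleration relation from symmetron fifth forces'', arXiv:1610.07529.
\bibitem{BS} J.D. Bekenstein and R.H. Sanders, Astrophys. J. \textbf{429}, 480 (1994).
\bibitem{BEF} J.-P. Bruneton and G. Esposito-Far\`ese, ``Field-theoretical formulations of MOND-like gravity'', arXiv:0705.4043.
\bibitem{BM} J. Bekenstein and M. Milgrom, Astrophys. J. \textbf{286}, 7 (1984).
\bibitem{PCG} J.D. Bekenstein, Phys. Lett. B \textbf{202}, 497 (1988).
\bibitem{TeVeS} J.D. Bekenstein, Phys. Rev. D \textbf{70}, 083509 (2004).
\bibitem{SZ} C. Skordis and T. Z\l o\'snik, Phys. Rev. Lett. \textbf{127}, 161302 (2021).
\bibitem{BSk} L. Blanchet and C. Skordis, JCAP \textbf{11}, 040 (2024).
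\bibitem{BK} L. Berezhiani and J. Khoury, Phys. Rev. D \textbf{92}, 103510 (2015).
\bibitem{HLS} M.P. Hertzberg, J.A. Litterer and N. Shah, ``Acausality in superfluid dark matter and MOND-like theories'', arXiv:2105.02241.
\bibitem{Blanchet} L. Blanchet, Class. Quantum Grav. \textbf{24}, 3529 (2007); L. Blanchet and A. Le Tiec, Phys. Rev. D \textbf{78}, 024031 (2008).
\bibitem{BH} L. Blanchet and L. Heisenberg, Phys. Rev. D \textbf{91}, 103518 (2015).
\bibitem{MP} S.D. Majumdar, Phys. Rev. \textbf{72}, 390 (1947); A. Papapetrou, Proc. R. Irish Acad. A \textbf{51}, 191 (1947).
\bibitem{Scherk} J. Scherk, Phys. Lett. B \textbf{88}, 265 (1979).
\bibitem{Weinberg} S. Weinberg, \emph{Gravitation and Cosmology} (Wiley, New York, 1972).
\bibitem{Shapiro} I.I. Shapiro, Phys. Rev. Lett. \textbf{13}, 789 (1964).
\bibitem{Boran} S. Boran, S. Desai, E.O. Kahya and R.P. Woodard, Phys. Rev. D \textbf{97}, 041501 (2018).
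\end{thebibliography}
\end{document}
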